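# Sharp Period Threshold for Asymmetric First-Passage Synchronization in a Saw-Tooth Driven Double Well

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, at weak noise, how the first-passage hysteresis loop of a double-well system depends on the asymmetry $\Delta$ of a saw-tooth field. Simulations by Mahato and Jayannavar indicated that passages are better synchronized when the barrier falls quickly and rises slowly. We prove this for the Langevin equation at all periods beyond $T_c=2\ln(1/D)/[(1-\Delta)\bar\nu]$, where $D$ is the noise strength and $\bar\nu$ the mean curvature of the barrier. The threshold is sharp. Just below $T_c$ the ordering is reversed, and at a fixed long period it reverses infinitely often as $D\to0$. For all periods much longer than $T_c$ we obtain the difference of the loop areas with vanishing relative error. It is the sum of a Kramers-rate term and a term due to the duration of a passage, which rate theory misses.

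&nbsp;

Unbiased but temporally asymmetric forcing is by now a familiar way of making a Brownian particle distinguish left from right [1,2]. In an early study, Mahato and Jayannavar [3] simulated a symmetric double well in a subcritical saw-tooth field, at one period and two noise strengths. They found that first passages in the two directions are unequally synchronized with the field, and more so at the lower noise. Their subsequent study of residence times [4] is also numerical. We know of no proof of the effect, nor of any determination of the periods for which it holds.

Synchronization is measured in Ref. 3 by the area of a hysteresis loop built from the first-passage distribution, following Mahato and Shenoy [5]. Two theories bear on this distribution. One replaces the diffusion by jumps at the instantaneous Kramers rate; see Refs. 6–8, and Ref. 9 for a recent application to hysteresis. The other concerns the time, of order $\ln(1/D)$, that an escaping path spends near the barrier top [10]. This time delays the escape current [11] and makes the escape phase rotate as the noise is lowered. The rotation, called cycling, was found by Day [12] and Maier and Stein [13]. Berglund and Gentz [14,15] proved it for a fixed smooth system under ellipticity and transversality hypotheses. Neither theory settles the present question. A saw-tooth and its time reverse spend equal times at each field value, so the leading terms can cancel. Over an exponentially wide range of periods, the surviving difference turns out to be of third order in the sweep rate.

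In this article we compute that difference and locate the period at which its sign changes. We use the mechanisms just described, and prove the versions of them that we need, with the period allowed to depend on the noise.

The model is that of Ref. 3:
$$dm=-\Phi_{h(t)}'(m)\,dt+\sqrt{2D}\,dW,\qquad \Phi_h(m)=U(m)-hm,\qquad U(m)=-\tfrac a2m^2+\tfrac b4m^4,\tag{1}$$
with $a,b>0$. In each period $T_0$ the field falls linearly from $h_0$ to $-h_0$ in a time $T_1=(1+\Delta)T_0/2$, and then rises linearly. The magnitudes of the falling and rising slopes are $s_-$ and $s_+$. The amplitude $h_0$ is less than the critical field $h_c$, so $\Phi_h$ always has minima $m_1(h)<m_2(h)$ and a maximum $m_b(h)$. These are separated by the inflection points $\pm m_*$.

The particle starts at $m_2(h_0)$ at $t=0$ and is absorbed at the first time $\tau$ at which $m=m_1(h(t))$. The upper branch of the loop is $M(y)=h_c[1-2P(h(\tau)>y)]$, and the lower branch is $-M(-y)$. The signed area is therefore
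$$A(\Delta)=-4h_c\,E\,h(\tau).\tag{2}$$
By reflection, $A(-\Delta)$ is the area for passages in the opposite direction. For fixed $0<\Delta<1$ we study
$$R=A(-\Delta)-A(\Delta).$$
The finding of Ref. 3 is $R>0$.

We write
$$\ell=\ln(1/D),\qquad \sigma=1/(DT_0),\qquad \epsilon=\sigma\ell .$$
Let $B(h)=\Phi_h(m_b)-\Phi_h(m_2)$ and $\nu(h)=-U''(m_b)$, and let $\bar\nu$ be the mean of $\nu$ on $[-h_0,h_0]$. We denote by $B_0,\nu_0,\mu_0,\gamma$ the values of $B,\ \nu,\ U''(m_1)$ and $B'=m_2-m_b$ at $h=-h_0$.

For large $T_0$ the noiseless equation has one unstable periodic orbit, $m_u(t)=m_b(h(t))+O(1/T_0)$. Put $\lambda(t)=-U''(m_u(t))$ and $\Lambda(s,t)=\int_s^t\lambda$. The exponent per period, $\Lambda_0=\bar\nu T_0+O(1)$, is the same for $\pm\Delta$ by reflection. With $G(y)=(2h_0\bar\nu)^{-1}\int_{-h_0}^y\nu\,dh$, define for either sign of $\Delta$
$$H_\Delta(\theta)=G^{-1}\Big(\frac{2\theta}{1-\Delta}\Big)\ \text{ if }\theta<\frac{1-\Delta}2,\qquad H_\Delta(\theta)=-h_0\ \text{ otherwise.}\tag{3}$$

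The frozen-field rate $r(h)$ is defined by
$$q(m,h)=\frac{r(h)}D\int_m^\infty\!dy\int_y^\infty\!dz\;e^{[\Phi_h(y)-\Phi_h(z)]/D},\qquad q(m_1(h),h)=1.\tag{4}$$
Let $K_+(y)=(2h_0)^{-1}\int_y^{h_0}r\,dh$ and $K_-(y)=(2h_0)^{-1}\int_{-h_0}^yr\,dh$. Put $p=T_0(K_++K_-)$ and $r_0=r(-h_0)$. Finally set
$$t_d=\frac{\ell}{\nu_0}+\frac{\ln\min(T_0,D^{-1/2})}{\mu_0},\qquad x_{1,2}=\frac{4h_0\gamma\,t_d}{(1\pm\Delta)DT_0},\qquad \chi(x)=\frac{x-1+e^{-x}}{x^2},$$
$$R_d=\frac{4h_cD}{\gamma}\,x_1x_2\,[\chi(x_1)-\chi(x_2)],\tag{5}$$
$$R_r=8h_c\int_{-h_0}^{h_0}\frac{\sinh(\Delta T_0K_+/2)\,\sinh(T_0K_-/2)}{\sinh(p/2)}\,dy.\tag{6}$$
Both terms are positive. For $R_d$ this is because $x_1<x_2$ and $\chi(x)=\int_0^1(1-v)e^{-xv}dv$ is decreasing.

**Theorem.** *Let $D\to0$, with $a,b,h_0,\Delta$ fixed.*

*(a) Suppose that $T_0\to\infty$, that $T_0=O(\ell)$, and that the fractional part of $\ell/\Lambda_0$ tends to $\theta\ne(1\pm\Delta)/2$. Then*
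$$R\to4h_c\,[H_\Delta(\theta)-H_{-\Delta}(\theta)].$$

*(b) If $T_0/\ell\to\infty$, at any rate whatever, then*
$$R=(1+o(1))\,(R_d+R_r).$$

*(c) Let*
$$T_c=\frac{2\ln(1/D)}{(1-\Delta)\,\bar\nu}.\tag{7}$$
*For each $\eta>0$ and all sufficiently small $D$, we have $R>0$ for every $T_0\ge(1+\eta)T_c$. If instead $T_0/T_c$ tends to a limit in $\big(\frac{1-\Delta}{1+\Delta},1\big)$, then $R$ has a strictly negative limit.*

The limit in (a) is positive for $0<\theta<(1-\Delta)/2$ and negative for $(1-\Delta)/2<\theta<(1+\Delta)/2$. Part (c) follows from (a) and (b) by taking subsequences along which $T_0/\ell$ converges in $(0,\infty]$.

Since $T_0$ may grow arbitrarily slowly in (a), at every sufficiently long fixed period $R$ changes sign infinitely often as $D\to0$. Moreover, as $\theta\uparrow(1+\Delta)/2$ the limit tends to $-8h_0h_c$. This is the most negative value that (2) permits, and it is approached however small $\Delta$ is.

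We turn to the proof. The constants $c,C>0$ do not depend on $D$ or $T_0$. "Polynomial" means bounded by a power of $1/D$, and $O_P(1)$ means uniformly bounded in probability. We use the comparison theorem for scalar diffusions and three standard estimates [16]:

- A path follows the noiseless flow for a bounded time, except with probability $e^{-c/D}$.
- It stays near a stable orbit for any polynomial time, with the same exception.
- At a frozen field, the mean time to climb a height $E$ from a well is $e^{(E+o(1))/D}$.

The function (4) satisfies $Dq''-\Phi_h'q'=r$. Uniformly in $h$ and $m\ge m_1$,
$$r=(1+o(1))\frac{\sqrt{\nu\,U''(m_2)}}{2\pi}\,e^{-B/D},\tag{8a}$$
$$|r'|\le Cr/D,\qquad |\partial_hq|+|\partial_mq|\le Cq/D,\tag{8b}$$
$$q\le Cr\ell\ \ (m\ge m_2),\qquad q\ge re^{c/D}\ \ (m\le m_2-\delta),\tag{8c}$$
where $\delta>0$ is fixed. Laplace's method gives (8a) and the lower bound in (8c). For the rest, note that $\partial_h$ inserts into (4) a factor $(z-y)/D$ of mean $O(1/D)$. The inner integral changes by a bounded factor when $y$ changes by $D$, and it is at most $CD/(\Phi_h'(y)+\sqrt D)$ for $y\ge m_2$.

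We first treat periods with $T_0\to\infty$ and $T_0\le D^{-2}$, starting with the time spent near the unstable orbit. The deviation $Z=m-m_u$ has drift $F(t,Z)=\lambda Z+O(Z^2)$. Fix a small $\delta_0$, and then a much smaller $\delta$. For a large constant $C_1$, the generator applied to $(Z^2+C_1D)^{-1/4}$ is at most $-c$ times this function on $|Z|<\delta$. Hence, from any start,
$$P(|Z|<\delta\text{ throughout a time }t)\le CD^{-1/4}e^{-ct}.\tag{9}$$

If $Z_s=0$, the path leaves $(-\delta,\delta)$ on each side with probability at least $1/3$, at a time $t$ with
$$\Lambda(s,t)=\ell/2+O_P(1).\tag{10}$$
Indeed,
$$e^{-\Lambda(s,t)}Z_t=\sqrt D\,N_t+\int_s^te^{-\Lambda(s,v)}O(Z_v^2)\,dv,$$
where $N$ is a Gaussian martingale whose limiting variance is bounded above and below. Suppose $\sup|N|\le j$, with $j$ large. Up to the time at which $\sqrt De^{\Lambda}=j^{-4}$, a bootstrap bounds the integral by $Cj^{-2}\sqrt D$. At that time $|N|\ge1/j$ with probability $1-O(1/j)$. Then $Z$ has the sign of $N$ and $|Z|\ge j^{-5}/2$, and the noiseless flow completes the exit in a bounded time.

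Now let $Z_s=\delta$. Let $\zeta$ be the first time at which $Z=0$, and let $\mathcal E$ be the event that this precedes the first visit to $\delta_0$. We claim that
$$P(\mathcal E)\ge c\sqrt D\,e^{-C_0\delta^2/D},\qquad P\big(|\Lambda(s,\zeta)-\ell/2|>j\ \big|\ \mathcal E\big)\le Ce^{-j}+D^{20},\tag{11}$$
with $C_0$ independent of $\delta$.

To prove this, consider the system $\dot z=F-2u$, $\dot u=-F_zu$. Its linear part has an exponential dichotomy, uniformly in $T_0$. The stable direction is $u=\kappa(t)z$, where $\kappa=\lambda+O(1/T_0)$ is the positive periodic solution of $\dot\kappa=2\kappa(\kappa-\lambda)$. This equation gives $\int_s^t\kappa=\Lambda(s,t)+O(1)$.

By the stable manifold theorem [17], the local stable manifold is a graph $u(t,z)$. Its domain and its $C^2$ norm in $z$ depend only on the dichotomy constants and on bounds for the derivatives of the nonlinearity. Thus $u_z=\kappa+O(z)>0$ for $|z|\le\delta_0$. Invariance of the graph says that $\Sigma=\int_0^zu$ solves $\Sigma_t+F\Sigma_z-\Sigma_z^2=0$.

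Let $Q$ be the law under which $Z$ has drift $F-2u$. By the Itô and Girsanov formulas, for events $\mathcal A\subset\mathcal E$ determined by time $\zeta$,
$$P(\mathcal A)=e^{-\Sigma(s,\delta)/D}\,E_Q\Big[e^{-\int_s^\zeta u_z\,dt};\ \mathcal A\Big].\tag{12}$$
The new drift is $-\beta Z+O(Z^2)$, where $\beta=2\kappa-\lambda\ge c$ and $\int_s^t\beta=\Lambda(s,t)+O(1)$. Let $\xi$ solve $d\xi=-\beta\xi\,dt+\sqrt{2D}\,dW^Q$, with $\xi_s=0$. Except with $Q$-probability $D^{30}$, we have $|\xi|\le D^{0.4}$ for a time $C_2\ell$, where $C_2$ is as large as we wish. Variation of constants and a bootstrap then give
$$\big|Z_t-\xi_t-\delta e^{-\int_s^t\beta}\big|\le\tfrac12\delta e^{-\int_s^t\beta}+CD^{0.8}.\tag{13}$$

On this event $\int|Z|\,dt\le C$, so the weight in (12) is comparable to $e^{-\Lambda(s,\zeta)}$. If $\zeta>s+C_2\ell$ the weight is below $D^{30}$, and it never exceeds 1. There are three consequences.

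- When $\Lambda=\ell/2$, eq. (13) gives $Z\le\xi+C\sqrt D$. So zero has been reached with $Q$-probability at least $c$, and the expectation in (12) for $\mathcal A=\mathcal E$ is at least $c\sqrt D$.
- Paths with $\Lambda(s,\zeta)>\ell/2+j$ contribute at most $C\sqrt De^{-j}+CD^{30}$.
- Reaching zero while $\ell/2-\Lambda\in[i,i+1]$, with $i$ large, requires $\xi\le-c\sqrt De^i$ within a bounded time interval. This contributes at most $C\sqrt D\exp(i-ce^{2i})$.

Summing over $i$ proves (11).

From $Z=-\delta$ the flow brings $Y=m-m_1(h(t))$ down to $\delta$ in a bounded time. After that, until absorption, $Y$ lies between two solutions of
$$dY=-\big(\mu Y+m_1'(h)\,\dot h\big)dt+\sqrt{2D}\,dW,\tag{14}$$
with constant $\mu>0$, except with probability $e^{-c/D}$. Here $m_1'\ge c$. Each solution is an explicit deterministic function plus an Ornstein–Uhlenbeck process of size $\sqrt D$. The latter falls below any fixed multiple of $-\sqrt D$ within a time $j$, except with probability $Ce^{-cj}$. With $\tilde T=\min(T_0,D^{-1/2})$, we read off the following.

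1. While the field rises, and at any time if $T_0\ge D^{-1/2}$, absorption occurs within a time $C\ln\tilde T+j$, except with probability $Ce^{-cj}+e^{-c/D}$.
2. If $T_0\le D^{-1/4}$, then with probability tending to 1 there is no absorption while the field falls, since the deterministic part stays above $c/T_0$.
3. In case 1, if $h=-h_0+o(1)$ throughout, both values of $\mu$ are $\mu_0+O(\delta)$. Absorption then takes a time $\mu_0^{-1}\ln\tilde T+O(\delta\ell)+o(\ell)$, in probability.

Next we find the phase at which the successful passage begins. Fix levels $m_*<z_0<z_1<z_2<m_2(-h_0)$. An *attempt* begins when the path hits $z_1$. It ends at the next visit to $z_2$, or else by absorption, in which case it is successful. By (9) and item 1, its remaining duration has polynomial mean from any state.

At a frozen field, the probability of reaching $-m_*$ before $z_2$ is
$$\Pi(m,h)=\int_m^{z_2}e^{\Phi_h/D}dy\Big/\int_{-m_*}^{z_2}e^{\Phi_h/D}dy.$$
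Differentiation in $h$ inserts the factor $-(y-\bar y)/D$, where $\bar y=m_b+O(\sqrt D)$ is the mean of the weight. The resulting integral can be taken, up to sign, over either side of $m$. Take the side not containing $m_b$ and use $|y-m_b|\le C|\Phi_h'(y)|$. This gives $|\partial_h\Pi|\le C|\partial_m\Pi|$.

For large $C_3$, therefore, $\Pi(m_t,h(t)+C_3/T_0)$ is a submartingale and $\Pi(m_t,h(t)-C_3/T_0)$ is a supermartingale. From $-m_*$, absorption follows except with probability $e^{-c/D}$. So the probability $P_{m,s}$ of success from $m$ at time $s$ obeys
$$(1-o(1))\,\Pi(m,h(s)+C_3/T_0)\le P_{m,s}\le\Pi(m,h(s)-C_3/T_0).\tag{15}$$

Conditionally on success, each of the following has probability at most $e^{-c/D}$.

- The attempt takes longer than a large constant to reach $Z=\delta$. Staying that long where the drift is at least $c$ is exponentially less likely than success.
- It then visits $Z=\delta_0$ before $Z=0$. Compare (15) at $Z=\delta_0$ with (11).
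- It then leaves $(-\delta,\delta)$ on the right. Compare (15) at $Z=\delta$ with the probability $1/3$ of leaving on the left.

Let the successful attempt begin at time $\alpha$ and reach $Z=-\delta$ at time $t'$. By (9)–(11), uniformly given $\alpha$,
$$\Lambda(\alpha,t')=\ell+O_P(1),\qquad P(t'-\alpha>C\ell)\le D^{10}.\tag{16}$$

To count attempts, let $E_i=\Phi_{-h_0}(z_i)-\Phi_{-h_0}(m_2(-h_0))$, so that $E_0>E_1$. Call a time *bad* if it precedes $C\ell$, or if it lies between a visit to $z_0$ and a time $C\ell$ after the end of that attempt. By comparison with the frozen field $-h_0$, going from $z_2$ to $z_0$ takes a mean time of at least $e^{(E_0-o(1))/D}$. Hence $E\tau$ is at least this large, and the expected amount of bad time is at most $e^{-(E_0-o(1))/D}E\tau$.

Extend $U$ from $[z_0,\infty)$ to a uniformly convex potential of quartic growth. Given $t$, consider the diffusion in this potential with the field frozen at $h(t)$. Start it at time $t-C\ell$ from an independent equilibrium sample, and drive it by the same noise. If $t$ is not bad and the particle was alive at $t-C\ell$, contraction puts the two paths within $C/T_0$ of each other at time $t$.

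Write $S(t)=P(\tau>t)$. Apart from the contribution of bad times, Laplace's method gives
$$P(\tau>t,\ m_t\le z_1)=S(t-C\ell)\,\frac{D}{|\Phi_h'(z_1)|}\sqrt{\frac{U''(m_2)}{2\pi D}}\;e^{-[\Phi_h(z_1)-\Phi_h(m_2)]/D+O(\sigma)+o(1)}.\tag{17}$$

On the other hand, an attempt spends a mean time $(1+o(1))D/\Phi_h'(z_1)^2$ below $z_1$ before any visit to $z_0$. This is the occupation time of a Brownian motion with constant drift, which is the limit on the scale $D$. The probability of such occupation at a time $v$ after the start is at most $e^{-cv/D}$. Since $\sigma=o(1/D)$, the formula is unaffected by a weight whose logarithmic derivative is $O(\sigma)$.

Let $\varphi>0$ be $T_0$-periodic with $|\dot\varphi|\le C\sigma\varphi$. Then $E\varphi(\alpha)$ is the expected sum of $\varphi(s)P_{z_1,s}$ over the starting times $s$ of all attempts. Insert (15), convert the sum to an occupation integral, and use (17). Since $S$ is monotone, its sum over periods is $(1+o(1))E\tau/T_0$ at every phase. The prefactors combine into (8a). Also $P_{z_1,s}\le e^{-(B_0-E_1-o(1))/D}$, which controls the bad times. We obtain
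$$E\varphi(\alpha)=\frac{E\tau}{T_0}\Big[e^{O(\sigma)+o(1)}\int_0^{T_0}\varphi(t)\,r(h(t))\,dt+O\big(e^{-(B_0+c)/D}\sup\varphi\big)\Big].\tag{18}$$

Let $\hat\alpha$ be the signed time from the nearest minimum of the field to $\alpha$. Dividing (18) by its case $\varphi=1$ gives, for small $c$,
$$E\,e^{c\sigma|\hat\alpha|}\le Ce^{C\sigma},\qquad\text{and so}\qquad E|\hat\alpha|\le C(1+1/\sigma).\tag{19}$$
If $\sigma\to0$, eq. (18) also shows that $\hat\alpha$, on the scale $1/\sigma$, has a limiting density. It is proportional to $e^{\gamma s_-t/D}$ for $t<0$ and to $e^{-\gamma s_+t/D}$ for $t>0$.

Part (a) now follows. There $\hat\alpha=O_P(1)$. By (16), the exponent accumulated between a field minimum and $t'$ is $\theta\Lambda_0+o(T_0)$, modulo $\Lambda_0$. The rise from $-h_0$ to $y$ accumulates $\frac12(1-\Delta)\bar\nu T_0G(y)+O(1)$. If $t'$ falls on a rising leg, absorption follows within $o(T_0)$, by item 1. If it falls on a falling leg, absorption waits for the next minimum and then follows within $o(T_0)$, by items 2 and 1. Thus $h(\tau)\to H_\Delta(\theta)$ in probability, and (2) gives (a).

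Suppose next that $T_0/\ell\to\infty$ while $\epsilon$ stays bounded away from zero. By (16), (19) and item 3, with $\delta$ arbitrarily small, $\tau-\alpha=t_d+o(\ell)$ in probability. Also $\tau-\alpha\le C\ell$ except with probability $CD^{10}$. (When $T_0<D^{-1/2}$, use (19) to bound any wait for the rising leg.) Hence
$$Eh(\tau)=E\,h(T_1+\hat\alpha+t_d)+o(\ell/T_0).$$

Put $x_\pm=\gamma s_\pm t_d/D$. If $\epsilon$ has a finite limit, integrate against the limiting density of $\hat\alpha$; uniform integrability comes from (19). This gives
$$Eh(\tau)+h_0=(1+o(1))\,\frac D\gamma\,\big[1+x_+x_-\chi(x_-)\big].\tag{20}$$
If $\epsilon\to\infty$, then $E|\hat\alpha|=o(\ell)$, and both sides of (20) are $(1+o(1))s_+t_d$.

Reversing $\Delta$ exchanges $x_+$ and $x_-$. The resulting difference is comparable to each term, so $R=(1+o(1))R_d$. Since $R_r$ is exponentially small here, (b) is proved in this range.

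It remains to treat $\epsilon\to0$, where the error in (20) swamps the difference. We shall show that $R-R_r$ has a leading term proportional to $T_0^{-3}$, uniformly in $D$. Its coefficient is then identified from (20).

The main tool is analytic dependence on the field. In the coordinate $Y$ the absorbing point is fixed at $0$, and the drift is
$$U'(m_1(h))-U'(m_1(h)+Y)-m_1'(h)\dot h,$$
which is holomorphic in $h$ and $\dot h$. Fix a real $h_*$, and write $r_*=r(h_*)$ and $q_*(y)=q(m_1(h_*)+y,h_*)$.

For a real field of total variation $O(D)$ near $h_*$, Itô's formula and (8b) give
$$P_y(\tau\le t)+E_y[q_*(Y_t);\tau>t]\le C\,(q_*(y)+r_*t).\tag{21}$$

Let $L=n\ell$ with $n\ge1$. Call a complex field, on an interval of length at most $2L$, *admissible* if
$$|h-h_*|\le 2D/n,\qquad|\dot h|\le D/(nL).$$
Let $X$ be a path functional that is bounded by 1 on absorbed paths, is bounded by $q_*$ at the final position on the others, and vanishes on paths reaching a fixed level $y_{\max}$. It may depend holomorphically on the field. Then *$E_yX$ extends holomorphically to admissible fields, and is bounded there by $C(q_*(y)+r_*L)$.*

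To see this, define the extension by the Girsanov density relative to the frozen field $h_*$. Its modulus is the density for the real part of the drift, multiplied by
$$\exp\Big(\frac1{4D}\int(\operatorname{Im}\,\text{drift})^2dt\Big)\le e^{CDL/n^2}\le C.$$
The real part differs by $O(D^2/n^2)$ from the drift for the field $\operatorname{Re}h$. By (8b), this changes (21) by a further factor of at most $e^{CDL/n^2}$. This proves the assertion.

We also need the particle to forget its past, in a norm that sees rare events. Put $V=1+q_*/(r_*\ell)$. There are constants $k$ and $\epsilon_0$ such that, for $\epsilon\le\epsilon_0$ and with $h_*$ the field at the start,
$$E_y[V(Y_{k\ell});\ \tau>k\ell]\le\tfrac14V(y)+C.\tag{22}$$

First freeze the field. Let $\tau_2$ be the first time at which $Y\ge m_2(h_*)-m_1(h_*)$, and let $\pi(y)=P_y(\tau<\tau_2)$. With $\mathsf s(m)=\int_{m_1}^me^{\Phi/D}$, the Green function of $(m_1,m_2)$ has trace
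$$\Theta=\int_{m_1}^{m_2}\frac{\mathsf s(m)[\mathsf s(m_2)-\mathsf s(m)]}{D\,\mathsf s(m_2)}\,e^{-\Phi(m)/D}\,dm\le C\int_{m_1}^{m_2}\frac{dm}{|\Phi'(m)|+\sqrt D}\le C\ell.$$
The trace bounds both $E_y(\tau\wedge\tau_2)$ and $E_y[\tau\mid\tau<\tau_2]$. Dynkin's formula and (8c) give $|q_*-\pi|\le Cr_*\ell$. Therefore
$$E_y[q_*(Y_{k\ell});\ k\ell<\tau\wedge\tau_2]\le P_y(k\ell<\tau<\tau_2)+Cr_*\ell\le\frac Ck\,q_*(y)+Cr_*\ell .$$

Now restore the saw-tooth. By holomorphy with $n=k$ and Schwarz's lemma, the left side changes by at most $C\epsilon k^2(q_*(y)+r_*k\ell)$. Paths with $\tau_2\le k\ell$ contribute at most $Cr_*k\ell$, by (21) and (8c). Taking $k$ large and then $\epsilon_0$ small gives (22).

In one block of length $k\ell$ the weight $V$ changes by a factor close to 1. The absorbed mass is at most $Cr\ell\,E[V;\text{alive}]$, by (21). Induction over blocks, starting from the well bottom, yields
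$$E[q(m_t,h(t));\ \tau>t]\le C\ell\,r(h(t))\,S(t).\tag{23}$$

Fix $y_0>\max_h(m_2-m_1)$, so that $V(y_0)\le C$. Make the block chain conservative by restarting absorbed particles at $y_0$ at the end of the block. By (8c), any bounded sublevel set of $V$ lies in $m>m_2-\delta$ for small $D$. Two particles started there approach each other exponentially under the same noise. For $k$ large they can therefore be coupled within one block with probability at least $1/2$.

Together with (22), this makes each block contract the seminorm
$$\sup_{y,y'}\frac{|f(y)-f(y')|}{2+cV(y)+cV(y')}$$
by a fixed factor, for small $c$. This is the argument of Hairer and Mattingly [18]: the drift bound handles pairs with $V(y)+V(y')$ large, and the coupling handles the rest.

Now suppose $T_0\le T_m:=D^{-2}e^{B_0/2D}$, so that $p\to0$. Choose a multiple $n$ of $k$, of order $\ln(1/\epsilon)$, such that the contraction over the time $L=n\ell$ is at most $\epsilon^4$. For small $\epsilon_0$ we have $C\epsilon n^3\le1$, so the saw-tooth is admissible on each window of length $2L$.

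Let $g_0=1$, $g_1(h)=(h+h_0)/D$ and $\bar g=1+g_1$. For a particle started at $y_0$ at time $t-L$, with passage time $\tau'$, define
$$J_i(t)=L^{-1}E\big[g_i(h(\tau'));\ t<\tau'\le t+L,\ \sup Y<y_{\max}\big].$$
For large $y_{\max}$, the last restriction changes $J_i$ by less than any prescribed power of $r_0$.

Apply the contraction to $f(y)=E_{y,t}[g_i(h(\tau));\tau\le t+L]$, which by (21) is at most $CrL\bar gV$. The restarted particles contribute at most $C(rL)^2\bar gV$. Averaging over the position at time $t-L$ with (23), we obtain
$$L^{-1}E[g_i(h(\tau));\ t<\tau\le t+L]=S(t-L)\big[J_i(t)+O\big(r\bar g\,(\epsilon^4+r_0L)\big)\big].\tag{24}$$
Here $r$ and $\bar g$ are evaluated at $h(t)$.

At a frozen field, Dynkin's formula reads $P(\tau\le t)+E[q;\tau>t]=q(y_0)+r\int_0^tS$. With (23) it gives $J_0=r(1+O(1/n))$. By Schwarz's lemma, for the saw-tooth,
$$J_i(t)=r\,[g_i+O(\bar g/n)].\tag{25}$$

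We compare with a Poisson clock $\tau^\circ$ of rate $r(h(t))$. Summing over cycles gives
$$P(h(\tau^\circ)\le y)=e^{-T_1K_+(y)}\,\frac{1-e^{-T_0K_-(y)}}{1-e^{-p}}.$$
Integration over $y$ shows that the area difference of the clock is exactly $R_r$.

Let $I(t)=\int_0^tr(h(v))\,dv$, let $\langle\cdot\rangle$ denote the average over a period with weight $r(h(t))$, and put $N_i=\int_0^{T_0}J_i\,dt$. Note that $p\asymp DT_0r_0$ and $r_0L=O(p/n)$. By (24) and (25), within each period
$$S(jT_0+t-L)=S(jT_0)\,[1-I(t)+O(p/n+p^2)].$$
Integrate (24) over $t\ge L$ and divide the case $i=1$ by the case $i=0$. Passages before time $2L$ contribute only $O(r(h_0)L/D)=O(p/n)$. The result is
$$Eg_1(h(\tau))=N_1/N_0-\big(\langle g_1I\rangle-\langle g_1\rangle\langle I\rangle\big)+O(p/n+p^2+\epsilon^4).$$
The clock obeys the same formula with $\langle g_1\rangle$ in place of $N_1/N_0$, and $\langle g_1\rangle$ does not depend on $\Delta$. Hence
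$$\frac{R-R_r}{4h_cD}=\frac{N_1}{N_0}\bigg|_{\Delta}-\frac{N_1}{N_0}\bigg|_{-\Delta}+O(p/n+p^2+\epsilon^4).\tag{26}$$

The dependence of $N_i$ on the two slopes has a simple structure. Let $F_i(h,s)$ be the value of $J_i$ on an infinite ramp of slope $s$, at the moment when the field is $h$. Put $\mathcal F_i(s)=\int_{-h_0}^{h_0}F_i(h,s)\,dh$. Then
$$N_i=\frac{\mathcal F_i(s_+)}{s_+}+\frac{\mathcal F_i(-s_-)}{s_-}+\mathcal C_i(s_-,s_+),$$
where $\mathcal C_i$ is the integral of $J_i-F_i$ over times within $L$ of the two corners.

In the variables $\omega_\pm=s_\pm nL/D=O(\epsilon n^2)$, both $\mathcal F_i$ and $\mathcal C_i$ are holomorphic for $|\omega_\pm|<1$. They are bounded there by $CDr_0$ and $CLr_0$, respectively. They do not otherwise depend on $T_0$ or $\Delta$. When $s_+=-s_-$ there is no corner, so $\mathcal C_i$ vanishes and is divisible by $\omega_++\omega_-$. The terms of $\mathcal F_i$ that are linear in $s$ cancel between the two legs, and the higher terms also give multiples of $\omega_++\omega_-$. Thus
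$$N_i=nLr_0\Big(\frac1{\omega_+}+\frac1{\omega_-}\Big)\big[f_i+\omega_+\omega_-\,e_i(\omega_-,\omega_+)\big].\tag{27}$$
The constants $f_i$ are bounded, and $f_0\ge c$ by (25). The functions $e_i$ are holomorphic and uniformly bounded for $|\omega_\pm|\le1/2$.

Reversing $\Delta$ exchanges $\omega_+$ and $\omega_-$. So the difference in (26) is a multiple of $\omega_+\omega_-(\omega_+-\omega_-)$, plus $O(\epsilon^4n^8)$. For fixed $D$ and $n$, the leading term is exactly proportional to $T_0^{-3}$.

Define $\Gamma(T_0)=(R-R_r)/(D\epsilon^3)$. A single $n$ serves for all periods in $[T_0,2T_0]$. On that interval, $\Gamma$ therefore varies by at most
$$C\big[\epsilon n^8+(p/n+p^2)/\epsilon^3\big].$$
Let $T'$ be the period at which $\epsilon$ equals a small constant $\epsilon_1$, and sum over dyadic intervals from $T'$ to $T_0$. The first term decreases geometrically and the second increases geometrically, so
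$$|\Gamma(T_0)-\Gamma(T')|\le C\epsilon_1\ln^8(1/\epsilon_1)+C\,(p/n+p^2)/\epsilon^3,\tag{28}$$
with the last term evaluated at $T_0$.

At $T'$ we have already proved (b). Since $\chi(x)=\frac12-\frac x6+O(x^2)$, we have $R_d=\Gamma_0D\epsilon^3(1+O(\epsilon))$ for small $\epsilon$, with a constant $\Gamma_0>0$. Hence $\Gamma(T')=\Gamma_0+O(\epsilon_1)+o(1)$. As $\epsilon_1$ is arbitrary, (28) gives, when $\epsilon\to0$ and $T_0\le T_m$,
$$R=R_r+(1+o(1))R_d+o(Dp).$$

The last term is $o(R_r)$, because at all periods
$$R_r\ge c\,\min\{Dp,\ D,\ 1/(T_0\,r(h_0))\}.\tag{29}$$
For $p\le2$, restrict (6) to $D\le y+h_0\le2D$, where $T_0K_\pm\asymp p$. For $p>2$, restrict it to the interval on which $\frac12\le T_0K_+\le1$. There the integrand is at least $c$. By (8b), $r(y)\le CK_+(y)/D+Cr(h_0)$, so this interval has length at least $c\min\{D,1/(T_0r(h_0))\}$.

Finally let $T_0\ge T_m$. Itô's formula for $q$, with (8b) and (23), gives $\int rS\,dt\le1+C\epsilon\int rS\,dt$ on every interval $[0,t]$. Hence
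$$\int_0^\infty E[q;\tau>t]\,dt\le C\ell .$$

Let $w(t)=E[h(\tau^\circ)\mid\tau^\circ>t]$. It is periodic and satisfies $\dot w=r(w-h)$. Differentiating this equation at a maximum of $|\dot w|$ gives $(r-C\sigma)|\dot w|\le r|\dot h|$. So at that point either $r\le2C\sigma$ or $|\dot w|\le2|\dot h|$, and in both cases $|\dot w|=O(\sigma)$.

The function $\Psi=w+(h-w)q$ equals $h(t)$ at the absorbing point. Its drift along the path is
$$(\dot h-\dot w)\,q+(h-w)\,\dot h\,\partial_hq=O(\sigma q).$$
At the starting point, $|\Psi-w|\le C\ell|\dot w|$ by (8c). Therefore $|Eh(\tau)-w(0)|\le C\epsilon$, and
$$|R-R_r|\le C\epsilon.\tag{30}$$
For $T_0\ge T_m$, eqs. (8a) and (29) show that $\epsilon=o(R_r)$. Also $R_d\le CD\epsilon^3=o(R_r)$. Every sequence of periods in (b) has a subsequence in one of the ranges treated, so the theorem is proved.

Formula (b) separates two causes of the asymmetry. In $R_r$, a slow descent partly empties the well before the barrier is lowest. In $R_d$, a passage launched near the lowest barrier is recorded only after a delay $t_d$, by which time a fast rise has carried the field further. For $\ell\ll T_0\ll\ell/D$,
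$$R\sim\frac{32\,h_0h_c\,\Delta\,t_d}{(1-\Delta^2)\,T_0}.$$
For $T_0\gg\ell/D$,
$$R_d\sim\frac{256}{3}\,\frac{h_ch_0^3\,\gamma^2\,\Delta}{(1-\Delta^2)^2}\,\frac{t_d^3}{D^2T_0^3}.$$
The delay term dominates until $T_0$ reaches $e^{B_0/4D}$, up to powers of $D$. Below that period, instantaneous rates give the right sign for $T_0\gg\ell$ but the wrong order of magnitude.

For the parameters of Ref. 3 one has $\nu>1.4$ and hence $T_c<2/(1-\Delta)$. The period 28 used there exceeds $T_c$ unless $\Delta$ is close to 1, in agreement with the sign observed. Our constants are not explicit, so the theorem does not certify those particular noise strengths. It also makes no assertion about short periods.

Ref. 3 extrapolates from its result to transport in symmetric periodic potentials. That step needs care, because $R$ measures when passages occur and not how often. A saw-tooth is odd about its zero crossings, and Reimann's supersymmetry [19] then forces the current in a sinusoidal potential to vanish. We draw no conclusion about transport from the sign of $R$.

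In summary, at weak noise the inequality of Mahato and Jayannavar holds for the Langevin dynamics at all periods beyond a sharp threshold proportional to $\ln(1/D)$. Well beyond the threshold, a single formula gives the asymmetry from logarithmic to arbitrarily long periods. Just below it, the better synchronized direction is the opposite one. At a fixed long period, lowering the noise makes the two directions exchange roles indefinitely.

**References**

[1] P. Reimann, *Phys. Rep.* 361 (2002) 57.

[2] D.R. Chialvo and M.M. Millonas, *Phys. Lett.* A209 (1995) 26.

[3] M.C. Mahato and A.M. Jayannavar, *Phys. Lett.* A209 (1995) 21; arXiv:cond-mat/9509058.

[4] M.C. Mahato and A.M. Jayannavar, *Phys. Rev.* E55 (1997) 3716.

[5] M.C. Mahato and S.R. Shenoy, *J. Stat. Phys.* 73 (1993) 123.

[6] P. Talkner and J. Łuczka, *Phys. Rev.* E69 (2004) 046109.

[7] S. Herrmann and P. Imkeller, *Ann. Appl. Probab.* 15 (2005) 39.

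[8] N. Berglund, *An Eyring–Kramers law for slowly oscillating bistable diffusions*, arXiv:2007.08443.

[9] X. Li, X. Zhang, C. Wang and W. Guo, arXiv:2612.31874.

[10] F. Cérou, A. Guyader, T. Lelièvre and F. Malrieu, *ALEA* 10 (2013) 359; Y. Bakhtin, *Stoch. Dyn.* 15 (2015) 1550001.

[11] M.I. Dykman and D. Ryvkine, *Phys. Rev. Lett.* 94 (2005) 070602.

[12] M.V. Day, *J. Dynam. Differential Equations* 8 (1996) 573.

[13] R.S. Maier and D.L. Stein, *Phys. Rev. Lett.* 77 (1996) 4860.

[14] N. Berglund and B. Gentz, *SIAM J. Math. Anal.* 46 (2014) 310.

[15] N. Berglund, *Noise-induced phase slips, log-periodic oscillations, and the Gumbel distribution*, arXiv:1403.7393.

[16] M.I. Freidlin and A.D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012), Chs. 3 and 4.

[17] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995), Sec. 6.2.

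[18] M. Hairer and J.C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, *Progr. Probab.* 63 (2011) 109.

[19] P. Reimann, *Phys. Rev. Lett.* 86 (2001) 4992.
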